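\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\VIC}{\mathbf{VIC}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
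\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\title{Finiteness properties of generalized Schur functors over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden proved that the algebraic Schur functors attached to the complex classical groups form a locally noetherian category. We extend this to classical groups over any ring satisfying a stable range condition, and to any commutative noetherian coefficient ring. In place of algebraicity we assume only that the values of the functor are finitely generated. With field coefficients, the Hilbert series is rational. If moreover the ring has no finite quotients, the functor is finitely generated as an $\FI$-module, and the finiteness theorem for the derived section functor extends as well.
\end{abstract}

\maketitle

\section{Introduction}

A Schur functor assembles representations of all the groups $\GL_n$ into a single object. Sam and Snowden \cite{SS2} gave analogs of this notion for the orthogonal and symplectic groups, and for rational representations of $\GL_n$. They showed that the resulting categories are locally noetherian, that Hilbert series are rational, and that the section functor relating these categories to representations of the infinite rank group has finitely generated derived functors. Their theory is confined to the complex numbers and to algebraic functors, meaning subquotients of sums of tensor powers. Some restriction is necessary, since arbitrary finitely generated functors need not be noetherian \cite[Theorem~N]{PS1}. We show here that it is enough to require the values of the functor to be finite, and that the complex numbers can be replaced by very general rings.

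Let $R$ be a ring, and let $G_n$ be $\GL_n(R)$, $\Sp_{2n}(R)$, the split orthogonal group $\bO_{2n}(R)$, or more generally a hyperbolic unitary group over $R$. Let $\cC$ be the corresponding category of free modules and split, or isometric, embeddings; for $\GL_n$ this is $\VIC(R)$. A {\bf $\cC$-module} is a functor from $\cC$ to modules over a commutative noetherian ring $\bk$. It is {\bf pointwise finite} if its values $M_n$ are finitely generated $\bk$-modules. No relation between $R$ and $\bk$ is assumed, and $G_n$ is regarded as an abstract group.

We impose a stable range condition (SR), recalled in \S\ref{ss:defs}. For $\GL_n$ it says that $R$ has finite Bass stable rank. In all cases it holds if $R$ is module-finite over a commutative noetherian ring of finite Krull dimension. This includes fields, finite rings, number rings and finitely generated commutative rings. Our main result is the following.

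\begin{theorem} \label{thm:main}
Assume {\rm (SR)}, and let $M$ be a finitely generated pointwise finite $\cC$-module.
\begin{enumerate}
\item[(a)] Every submodule of $M$ is finitely generated.
\item[(b)] If $\bk$ is a field then $\sum_{n \ge 0} \dim(M_n) t^n$ is a rational function.
\end{enumerate}
\end{theorem}

Let $T(M)=\varinjlim M_n$, a representation of $G_\infty=\bigcup G_n$, and let $S$ be the section functor, the right adjoint of $T$ (see \S\ref{ss:section}). Permutation matrices make every $\cC$-module into an $\FI$-module. Our second result applies, for instance, when $R$ is an infinite field of any characteristic.

\begin{theorem} \label{thm:main2}
In the setting of Theorem~\ref{thm:main}, suppose that $\bk$ is a field and that $R$ has no non-zero finite quotient ring.
\begin{enumerate}
\item[(a)] $M$ is finitely generated as an $\FI$-module.
\item[(b)] $T(M)$ is a representation of $G_\infty$ of finite length.
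\item[(c)] $\rR^iS(T(M))$ is finitely generated and pointwise finite for all $i$, has finite length for $i>0$, and vanishes for $i \gg 0$.
\item[(d)] There is a polynomial $p$ with $p(n)=\sum_i (-1)^i \dim \rR^iS(T(M))_n$ for all $n \ge 0$, and $p(n)=\dim M_n$ for $n \gg 0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main}(a) fails for some commutative rings of infinite stable rank (\S\ref{ss:counter}), and Theorem~\ref{thm:main2}(a) fails for every ring with a non-zero finite quotient (Remark~\ref{rmk:sharp}). Even for $R=\bk=\bC$ the theorems cover many modules that are not algebraic, such as tensor products of twists of algebraic ones by different field automorphisms. We do not extend the classification of injectives or the computation of the Grothendieck group from \cite{SS2}.

Several cases of Theorem~\ref{thm:main}(a) were known, besides the one in \cite{SS2}. Patzt \cite{Pa} treated $\GL_n$ and $\Sp_{2n}$ when $R=\bk$ is a field of characteristic~$0$ and each $M_n$ is an algebraic representation. Finite rings were treated by Putman and Sam \cite{PS1,PS2}, and in the orthogonal case by Wang and Kannan \cite{WK}. Djament \cite{Dj} treated $\VIC(\bZ)$-modules that are assumed to be weakly polynomial. The closest result is that of Harman \cite{Ha}, who proved noetherianity for pointwise finite $\VIC(\bZ)$-modules over $\bC$, along with a version in positive characteristic, using superrigidity and the congruence subgroup property. Functors with finite dimensional values on additive categories were studied by Djament, Touz\'e and Vespa \cite{DTV}. As far as we know, Theorem~\ref{thm:main}(a) is new already for $\Sp_{2n}(\bZ)$, for $\GL_n$ over number rings other than $\bZ$, and for algebraic representations in positive characteristic.

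Our proof uses no classification of the representations of $G_n$. We first show that a root subgroup acts on all the $M_n$ through a single finite $\bk$-algebra. Together with a bounded generation property of $G_n$, this shows that a shift of $M$, restricted to $\VIC(\bZ)$, is built from quotients of some explicit modules that do not involve $R$. A Gr\"obner argument handles these.

Both theorems are proved in \S\ref{s:main}. In \S\ref{s:other} we add odd dimensional quadratic spaces, so as to cover the orthogonal category of \cite{SS2}, and we give the example of infinite stable rank.

\section{Schur functors for classical groups over rings} \label{s:main}

\subsection{Definitions} \label{ss:defs}

Let $R$ be a non-zero associative ring with $1$. We regard $R^n$ as a right module of columns. An element of a module is {\bf unimodular} if some linear functional takes the value $1$ on it. We treat two cases in parallel.

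In the {\bf linear case}, $V_n=R^n$ has basis $e_1,\dots,e_n$, and $G_n=\GL_n(R)$. The group also acts on the left module $V_n^\vee$ of rows, which has basis $e_1^\vee,\dots,e_n^\vee$.

In the {\bf unitary case}, we are given an anti-involution $a \mapsto \bar a$ of $R$, a sign $\epsilon=\pm1$, and an additive subgroup $\Lambda \subset R$ such that
\[
\{a-\epsilon\bar a\} \subset \Lambda \subset \{a \mid a=-\epsilon \bar a\}, \qquad a\Lambda\bar a \subset \Lambda \quad (a \in R).
\]
Write $*$ for conjugate transpose. We give $V_n=R^n \oplus R^n$ the basis $e_1,\dots,e_n,f_1,\dots,f_n$ and the forms
\[
\langle (x,y),(x',y') \rangle = x^*y'+\epsilon y^*x', \qquad q(x,y)=x^*y \in R/\Lambda,
\]
and let $G_n$ be the group of linear automorphisms preserving both. For $R$ commutative with trivial involution, $(\epsilon,\Lambda)=(1,0)$ gives $\bO_{2n}(R)$ and $(\epsilon,\Lambda)=(-1,R)$ gives $\Sp_{2n}(R)$. Let $\Lambda_n$ be the group of $n \times n$ matrices $A=-\epsilon A^*$ with diagonal entries in $\Lambda$.

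In both cases $G_d \subset G_n$ for $d \le n$. Let $H_{n,d} \subset G_n$ be the copy of $G_{n-d}$ acting on the basis vectors of index $>d$. The category $\cC$ has objects $V_n$, and the morphisms $V_d \to V_n$ are the elements of $G_n/H_{n,d}$ (there are none if $d>n$). As in \cite[\S 2.1]{SS2}, a $\cC$-module amounts to a sequence of $\bk[G_n]$-modules $M_n$ with $G_n$-equivariant maps $M_n \to M_{n+1}$, such that $H_{n,d}$ fixes the image of $M_d$ in $M_n$. We use the same symbol for an element of $M_d$ and its image in $M_n$. If $M$ is generated in degrees $\le d$ then $G_n M_d$ spans $M_n$ for $n \ge d$.

Condition (SR) asks for an integer $s \ge 1$ with the following properties.
\begin{enumerate}
\item[(SR1)] If $(x,a) \in R^s \oplus R$ is unimodular then $x+va$ is unimodular for some $v \in R^s$.
\item[(SR2)] In the unitary case, if $(x,y) \in V_s$ is unimodular then $x+Ay$ is unimodular for some $A \in \Lambda_s$.
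\end{enumerate}
Property (SR1) passes to $R^{\rm op}$ and to larger $s$ \cite{Va}. In the unitary case (SR) holds if the $\Lambda$-stable rank of Bak and Tang is finite. For the fact that (SR) holds for module-finite algebras over commutative noetherian rings of finite dimension, see \cite{Ba} in the linear case and \cite{BT,BPT} in the unitary case. We assume (SR), and fix $s$, for the rest of \S\ref{s:main}.

We use (SR1) in the following form, where $P$ and $P'$ are any modules.
\begin{enumerate}
\item[($\dagger$)] If $(x,z,z') \in R^s \oplus P \oplus P'$ is unimodular then $(x+\phi(z),z')$ is unimodular for some linear map $\phi \colon P \to R^s$.
\end{enumerate}
To see this, choose functionals with $\alpha(x)+\beta(z)+\beta'(z')=1$, apply (SR1) to $(x,\beta(z)+\beta'(z'))$, and take $\phi=v\beta$.

\subsection{Elementary transformations} \label{ss:elem}

In the linear case put $h(g)=g$ for $g \in \GL_n(R)$. In the unitary case, for $g \in \GL_n(R)$ and $A \in \Lambda_n$, define elements of $G_n$ by
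\[
h(g)(x,y)=(gx,(g^*)^{-1}y), \quad u(A)(x,y)=(x+Ay,y), \quad u^-(A)(x,y)=(x,y+Ax).
\]
For $i \ne j$ put $t_{ij}(a)=h(1+aE_{ij})$. Let $W_n \subset G_n$ be the finite group generated by the $h(g)$ with $g$ a permutation matrix and, in the unitary case, the maps $\sigma_i$ replacing $(x_i,y_i)$ with $(y_i,\epsilon x_i)$. With $A=aE_{ij}-\epsilon\bar aE_{ji}$ we have
\begin{equation} \label{eq:weyl}
\sigma_j^{-1}t_{ij}(a)\sigma_j=u(A), \qquad \sigma_i^{-1}t_{ij}(a)\sigma_i=u^-(A).
\end{equation}
A {\bf root element} of $G_n$ is a $W_n$-conjugate of some $t_{12}(a)$ or, in the unitary case, of some $u(\lambda E_{11})$ with $\lambda \in \Lambda$.

A {\bf move with pivot $i$} is an element $h(1+A)$, where $A$ has zero diagonal and is supported in row $i$ (a row move) or in column $i$ (a column move). In the unitary case we also allow $u(A)$ and $u^-(A)$, where $A \in \Lambda_n$ is supported in the union of row $i$ and column $i$. The inverse of a move is a move with the same pivot.

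The next proposition comes from the usual proof of surjective stability for $\mathrm{K}_1$ \cite{Ba,BPT}. We go through it because we need bounds independent of $n$.

\begin{proposition} \label{prop:bdd}
Let $d \ge 0$ and $N=d+s$. There is an integer $c$ such that, for all $n \ge N$, every coset in $G_n/H_{n,d}$ contains a product of $c$ moves with pivots $\le N$.
\end{proposition}

\begin{lemma} \label{lem:reduce}
Let $n \ge s+1$ and let $v \in V_n$ be unimodular. A product of at most $4s+4$ moves with pivots $\le s+1$ carries $v$ to $e_1$ in the linear case, and to a vector $e_1+f_1a$ in the unitary case. If $q(v)=0$ we may take $a=0$.
\end{lemma}

\begin{proof}
Consider the linear case, with $v=x$. By ($\dagger$), after $s$ row moves $x_{\le s}=(x_1,\dots,x_s)$ is unimodular. A row move with pivot $s+1$ then makes $x_{s+1}=1$, a column move with pivot $s+1$ makes $x_1=1$, and a column move with pivot $1$ makes $x=e_1$.

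Now let $v=(x,y)$ in the unitary case. By ($\dagger$), after $s$ row moves $(x_{\le s},y)$ is unimodular; these moves only multiply $y$ by an invertible matrix. Column moves with pivots $\le s$, supported in rows $>s$, fix $x_{\le s}$ and add arbitrary left linear combinations of $y_{s+1},\dots,y_n$ to $y_1,\dots,y_s$. By ($\dagger$) again, $s$ of them make $(x_{\le s},y_{\le s})$ unimodular. By (SR2), some $u(A)$ with $A \in \Lambda_s$, which is a product of $s$ moves, makes $x$ unimodular. By the linear case we can now make $x=e_1$. Finally, a move $u^-(A)$ with pivot $1$ clears $y_2,\dots,y_n$. If $q(v)=0$ then $y_1 \in \Lambda$, and the same move can clear $y_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bdd}]
Let $g \in G_n$ with $n \ge s+1$. We bring $g$ into $H_{n,1}$ by multiplying on the left by a bounded number of moves with pivots $\le s+1$. Repeating this inside $H_{n,1},\dots,H_{n,d-1}$ proves the proposition.

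By the lemma we may assume $ge_1=e_1$. In the linear case, one row move with pivot $1$ then clears the rest of the first row of $g$. In the unitary case, $gf_1=(x,y)$ has $y_1=1$. A row move with pivot $1$ clears $y_2,\dots,y_n$. Then $q(gf_1)=0$ gives $x_1 \in \Lambda$, so a move $u(A)$ with pivot $1$ clears $x$. Both moves fix $e_1$. Now $g$ fixes $e_1$ and $f_1$, and so lies in $H_{n,1}$.
\end{proof}

Fix $N \ge 2$. For $v \in R^n$ define elements of $G_{N+n}$ by
\[
\col(v)=\prod_{j=1}^n t_{N+j,1}(v_j), \qquad \row(v)=\prod_{j=1}^n t_{1,N+j}(v_j).
\]
Both are homomorphisms in $v$. Separating the entries of a move into those inside and outside the upper left $N \times N$ block, and using \eqref{eq:weyl}, we obtain:
\begin{enumerate}
\item[($\ddagger$)] A move in $G_{N+n}$ with pivot $\le N$ is a product of at most $N$ root elements of $G_N$ and one $W_N$-conjugate of some $\col(v)$ or $\row(v)$.
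\end{enumerate}

\subsection{The action of a root subgroup} \label{ss:root}

An element $z$ of a ring is {\bf quasi-unipotent} if $z^\ell-1$ is nilpotent for some $\ell \ge 1$. In a commutative ring such elements form a group. The following uniformity statement is the key to both theorems.

\begin{proposition} \label{prop:unif}
Let $M$ be a finitely generated pointwise finite $\cC$-module, and let $B$ be the image of the algebra homomorphism
\[
\bk[R] \to \prod_{n \ge 3} \End_\bk(M_n), \qquad [a] \mapsto t_{12}(a),
\]
where $\bk[R]$ is the group algebra of $(R,+)$. Then $B$ is a finitely generated $\bk$-module, and each $[a]$ is quasi-unipotent in $B$. In the unitary case, the image of $\bk[\Lambda]$ under $[\lambda] \mapsto u(\lambda E_{11})$ is also a finitely generated $\bk$-module.
\end{proposition}

We need two lemmas. The first is a classical determinant argument.

\begin{lemma} \label{lem:qu}
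Let $E$ be a $\bk[G_3]$-module generated by $r$ elements over $\bk$. Then $t_{12}(a)^{r!}-1$ is nilpotent on $E$ for all $a \in R$.
\end{lemma}

\begin{proof}
The element $z=t_{12}(a)$ is the commutator of $t_{13}(a)$ and $t_{32}(1)$, and commutes with both. Let $C=\bk[z] \subset \End_\bk(E)$, and let $\kappa$ be the residue field of a prime of $C$. Since $E$ is a faithful finite $C$-module, $E \otimes_C \kappa$ has dimension $r'$ with $1 \le r' \le r$. On this space $z$ is both a scalar and a commutator, so $z^{r'}=1$ in $\kappa$. Thus $z^{r!}-1$ lies in every prime of $C$.
\end{proof}

\begin{lemma} \label{lem:split}
Let $V$ be a free $R$-module, let $U$ be the span of $k$ basis vectors, and let $L$ be a free direct summand of $V$ of rank $\ge s+k+1$. Every $\xi \in L$ is a sum of two elements of $L$ whose images in $V/U$ are unimodular.
\end{lemma}

\begin{proof}
Write $V=L \oplus P$ and let $w$ be one of the $k$ basis vectors. By ($\dagger$) there is a map $\phi \colon P \to L$ such that the retraction $\psi(l,z)=l+\phi(z)$ takes $w$ to a unimodular element of $L$. By the linear case of Lemma~\ref{lem:reduce}, $L=\psi(w)R \oplus L_1$ with $L_1$ free of rank one less. The map $V/wR \to L/\psi(w)R=L_1$ shows that $L_1$ maps isomorphically onto a direct summand of $V/wR$.

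After $k$ such steps we have a free submodule of $L$ of rank $\ge 2$ that maps isomorphically onto a summand of $V/U$. Hence there is a linear map $\pi \colon V \to R^2$ with $\pi(U)=0$ and $\pi(L)=R^2$. Write $\pi(\xi)=(a,b)$ and choose $\xi_1 \in L$ with $\pi(\xi_1)=(1,b-1)$. Then $\pi(\xi-\xi_1)=(a-1,1)$.
\end{proof}

Since (SR1) holds for $R^{\rm op}$, Lemma~\ref{lem:split} and the linear case of Lemma~\ref{lem:reduce} apply to rows as well.

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
Let $\Gamma$ be an abelian group. Call an ideal of $\bk[\Gamma]$ cofinite if the quotient is a finitely generated $\bk$-module. For ideals $\fa$ and $\fb$, let $\fa*\fb$ be the kernel of
\[
\bk[\Gamma] \to \bk[\Gamma]/\fa \otimes_\bk \bk[\Gamma]/\fb, \qquad [a] \mapsto [a] \otimes [a].
\]
As $\bk$ is noetherian, cofinite ideals are closed under $*$ and $\cap$. So are the ideals modulo which every $[a]$ is quasi-unipotent. If $\rho,\rho' \colon \Gamma \to G_n$ are homomorphisms with commuting images and pointwise product $\rho\rho'$, then for $m \in M_n$ we have
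\begin{equation} \label{eq:conv}
\rho(\fa)m=0, \quad \rho'(\fb)m=0 \quad \Longrightarrow \quad (\rho\rho')(\fa*\fb)m=0.
\end{equation}
Indeed, $\alpha \otimes \beta \mapsto \rho(\alpha)\rho'(\beta)m$ factors through $\bk[\Gamma]/\fa \otimes \bk[\Gamma]/\fb$.

Choose $d \ge s$ with $M$ generated in degrees $\le d$. Let $\fa_n \subset \bk[R]$ be the annihilator of $M_n$. For $n \ge 3$ it is cofinite, and each $[a]$ is quasi-unipotent modulo it by Lemma~\ref{lem:qu}. Put $\fa=\fa_{d+2}$ and $\fb=(\fa*\fa)*(\fa*\fa)$. To prove the statements about $B$, it suffices to show that $\fb$ kills $M_n$ for $n \ge 2(s+2d+3)$. Fix such an $n$.

In the linear case, let $L_0 \subset V_n$ be spanned by the $e_i$ with $i$ odd, and $L_0' \subset V_n^\vee$ by the $e_j^\vee$ with $j$ even. In the unitary case, let $L_0=L_0'$ be spanned by $e_1,\dots,e_n$, and put $V_k^\vee=V_k$ and $e_j^\vee=e_j$ to unify notation. Let $(L,L')$ be any $G_n$-translate of $(L_0,L_0')$. For $\xi \in L$, $\eta \in L'$ and $a \in R$ define
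\[
\rho_{\xi,\eta}(a)v=
\begin{cases}
v+\xi a \eta v & \text{in the linear case,} \\
v+\xi a\langle \eta,v\rangle-\epsilon\eta\bar a\langle \xi,v\rangle & \text{in the unitary case.}
\end{cases}
\]
For $L=L_0$ the second expression is $u(\xi a\eta^*-\epsilon\eta\bar a\xi^*)v$. These maps lie in $G_n$, and $g\rho_{\xi,\eta}g^{-1}=\rho_{g\xi,g\eta}$. For fixed $(L,L')$ they commute, and are additive in each of $\xi$, $\eta$ and $a$. The homomorphism $\rho_{e_1,e_2^\vee}$ is conjugate to $t_{12}$ in $G_2$. Since $G_nM_d$ spans $M_n$, it is enough to prove that $\rho_{\xi,\eta}(\fb)m=0$ for all $L,L',\xi,\eta$ and all $m \in M_d$. In doing so we may translate $L,L',\xi,\eta$ by any element of $H_{n,d}$, as this group fixes $m$.

\emph{Step 1.} Suppose that $\xi$ is a unimodular element of $V_{d+1}$, and that $\eta$ is unimodular in $V_n^\vee/V_{d+1}^\vee$. By Lemma~\ref{lem:reduce}, after translating by $H_{n,d+1}$ we have $\eta \in V_{d+2}^\vee$. We claim that $(\xi,\eta)$ is then in the $G_{d+2}$-orbit of $(e_1,e_2^\vee)$. Use Lemma~\ref{lem:reduce} to carry $\xi$ to $e_1$. In the linear case, $\eta$ becomes a unimodular row with first entry $0$, and $H_{d+2,1}$ carries it to $e_2^\vee$. In the unitary case, $\eta$ is orthogonal to $\xi$ and unimodular modulo $\xi R$. It therefore becomes $e_1b+\eta'$, where $\eta'$ involves only the indices $2,\dots,d+2$, is unimodular, and has $q(\eta')=0$. We carry $\eta'$ to $e_2$ by $H_{d+2,1}$ and then apply $t_{12}(-b)$. This proves the claim. Thus $\rho_{\xi,\eta}$ is conjugate to $t_{12}$ in $G_{d+2}$, and $\rho_{\xi,\eta}(\fa)m=0$ holds already in $M_{d+2}$.

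\emph{Step 2.} Suppose only that $\xi$ is a unimodular element of $V_{d+1}$. By Lemma~\ref{lem:split}, $\eta=\eta_1+\eta_2$ where Step~1 applies to each $\eta_i \in L'$. Since $\rho_{\xi,\eta}=\rho_{\xi,\eta_1}\rho_{\xi,\eta_2}$, \eqref{eq:conv} gives $\rho_{\xi,\eta}(\fa*\fa)m=0$.

\emph{Step 3.} In general, write $\xi=\xi_1+\xi_2$ with $\xi_i \in L$ unimodular in $V_n/V_d$. For each $i$, Lemma~\ref{lem:reduce} gives an element of $H_{n,d}$ carrying $\xi_i$ into $V_{d+1}$, so $\rho_{\xi_i,\eta}(\fa*\fa)m=0$ by Step~2. Now \eqref{eq:conv} gives $\rho_{\xi,\eta}(\fb)m=0$, as required.

It remains to treat $\Lambda$. For $\xi \in L$ put $\rho_\xi(\lambda)v=v+\xi\lambda\langle\xi,v\rangle$, so that $\rho_{e_1}(\lambda)=u(\lambda E_{11})$. Let $\fc \subset \bk[\Lambda]$ be the annihilator of $M_{d+1}$. Write $\xi=\xi_1+\xi_2$ as in Step~3. Since $\lambda=-\epsilon\bar\lambda$, we have
\[
\rho_\xi(\lambda)=\rho_{\xi_1}(\lambda)\,\rho_{\xi_2}(\lambda)\,\rho_{\xi_1,\xi_2}(\lambda),
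\]
and the factors commute. An $H_{n,d}$-translate of $\xi_i$ lies in the $G_{d+1}$-orbit of $e_1$ by Lemma~\ref{lem:reduce}, so $\rho_{\xi_i}(\fc)m=0$. Hence the cofinite ideal $(\fc*\fc)*(\fb \cap \bk[\Lambda])$ kills $M_n$ for all $n \ge 2(s+2d+3)$. Intersecting it with the annihilators of the remaining $M_n$ completes the proof.
\end{proof}

\subsection{Some $\VIC(\bZ)$-modules} \label{ss:grobner}

Write $\VIC(\bZ)$ for the category $\cC$ in the linear case with $R=\bZ$. A morphism is a pair of maps $\alpha \colon \bZ^n \to \bZ^{n'}$ and $\beta \colon \bZ^{n'} \to \bZ^n$ with $\beta\alpha=1$. There are two {\bf standard} functors from $\VIC(\bZ)$ to abelian groups. Both have values $\bZ^n$; a morphism acts by $\alpha$ in the first and by the transpose $\beta^{\mathsf T}$ in the second.

Call a $\VIC(\bZ)$-module {\bf good} if it is pointwise finite and noetherian and, when $\bk$ is a field, all of its submodules have rational Hilbert series. Good modules are closed under submodules, quotients and extensions.

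\begin{proposition} \label{prop:good}
Let $X$ be a finite direct sum of standard functors, let $\ell \ge 1$, and let $J$ be the kernel of the map of group algebras $\bk[X] \to \bk[X/\ell X]$. Then $\bk[X]/J^D$ is good for all $D \ge 0$.
\end{proposition}

The proof adapts the Gr\"obner method for ordered surjections, and the use of regular languages, from \cite{SS1}; see also \cite{PS1}. A congruence condition on fibers is what allows surjections to act through $\VIC(\bZ)$.

\begin{proof}
The rule $[x] \otimes v_1 \otimes \cdots \otimes v_i \mapsto [x]\prod_j([\ell v_j]-1)$ defines a natural surjection $\bk[X/\ell X] \otimes_\bZ X^{\otimes i} \to J^i/J^{i+1}$. It therefore suffices to show that
\[
P=\bk[X/\ell X] \otimes_\bZ Y_1 \otimes_\bZ \cdots \otimes_\bZ Y_i
\]
is good when the $Y_j$ are standard. Say $X$ has $r$ summands, and fix a total order on $\Omega=(\bZ/\ell)^r$. Then $P_n$ has a basis of {\bf monomials} $(w,p)$, where $w \colon [n] \to \Omega$ and $p \colon [i] \to [n]$. Order them lexicographically, comparing $w$ first and then $p$.

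For a surjection $f \colon [n'] \to [n]$ put $f^\flat(k)=\min f^{-1}(k)$. Call $f$ {\bf admissible} if $f^\flat$ is increasing and every fiber has cardinality $\equiv 1 \pmod \ell$. For such $f$ put $f\cdot(w,p)=(w \circ f,f^\flat \circ p)$. This operation strictly preserves the lexicographic order: if $w$ and $w'$ first differ at $k$, then $w \circ f$ and $w' \circ f$ first differ at $f^\flat(k)$. Write $\mu \preceq \mu'$ if $\mu'=f\cdot\mu$ for some admissible $f$. Admissible maps are closed under composition, with $(g \circ f)^\flat=f^\flat \circ g^\flat$, so $\preceq$ is a partial order.

An admissible $f$ gives a morphism $f_*=(\alpha,\beta)$ of $\VIC(\bZ)$ by
\[
\alpha(e_k)=\sum_{f(j)=k} e_j, \qquad \beta^{\mathsf T}(e_k)=\sum_{f(j)=k} c_je_j.
\]
Here $c_j=2-\#f^{-1}(k)$ if $j$ is the largest element of $f^{-1}(k)$, and $c_j=1$ otherwise. The $c_j$ sum to $1$ on each fiber, so $\beta\alpha=1$. Moreover, $c_j \equiv 1 \pmod \ell$ for all $j$, and $c_{f^\flat(k)}=1$. It follows that
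\begin{equation} \label{eq:init}
f_*(\mu)=f\cdot\mu+(\text{a combination of lexicographically larger monomials}).
\end{equation}

We claim that $\preceq$ is a well-partial-order. Encode $(w,p)$ as a word whose $k$th letter records $w(k)$, the set $p^{-1}(k)$, and whether $k$ is the first occurrence of $w(k)$ in $w$. Given an infinite sequence of monomials, pass to a subsequence on which the image of $w$ and the residues $\#w^{-1}(\omega) \bmod \ell$, for $\omega \in \Omega$, are constant. By Higman's lemma \cite{Hi}, there are a term $(w,p)$, a later term $(w',p')$, and an increasing map $\iota \colon [n] \to [n']$ matching their letters. Put $f(\iota(k))=k$. For $j$ outside the image of $\iota$, let $f(j)$ be the first occurrence of $w'(j)$ in $w$. Then $\iota(f(j))$ is the first occurrence of $w'(j)$ in $w'$, so is less than $j$. Thus $f^\flat=\iota$. Each fiber of $f$ has cardinality $1$ or $1+\#(w')^{-1}(\omega)-\#w^{-1}(\omega)$ for some $\omega$. So $f$ is admissible and $f\cdot(w,p)=(w',p')$, proving the claim.

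For a submodule $K \subset P$, let $I_K(\mu) \subset \bk$ be the ideal of coefficients of $\mu$ in those elements of $K$ that involve no smaller monomial. By \eqref{eq:init}, $\mu \preceq \mu'$ implies $I_K(\mu) \subset I_K(\mu')$. If $K \subsetneq K'$ then $I_K(\mu) \subsetneq I_{K'}(\mu)$ for some $\mu$, as each $P_n$ has finitely many monomials. Suppose $K_1 \subsetneq K_2 \subsetneq \cdots$, and choose $\mu_j$ with $I_{K_j}(\mu_j) \subsetneq I_{K_{j+1}}(\mu_j)$. By the claim, the $\mu_j$ have an infinite weakly increasing subsequence. Along it the ideals $I_{K_j}(\mu_j)$ strictly increase, which is impossible. Thus $P$ is noetherian.

Finally, let $\bk$ be a field. Then $\dim K_n$ counts the monomials $\mu$ of $P_n$ with $I_K(\mu) \ne 0$. By the claim, the set of all such monomials is a finite union of sets $\{\mu' \mid \mu \preceq \mu'\}$. Under our encoding each of these is a regular language. Indeed, it is recognized by a non-deterministic finite automaton that guesses $f(1),f(2),\dots$ in turn, and remembers which values of $f$ have occurred and how often modulo $\ell$. A finite union of regular languages is regular, and so has a rational generating function.
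\end{proof}

\subsection{Noetherianity}

We now prove Theorem~\ref{thm:main}. One more lemma is needed, an integral form of polarization.

\begin{lemma} \label{lem:polar}
For each $D \ge 1$ there is an $e \ge 1$ with the following property. If $\Gamma$ is a group of units in a commutative ring and $(x-1)^D=0$ for all $x \in \Gamma$, then $\prod_{i=1}^D (x_i^e-1)=0$ for all $x_1,\dots,x_D \in \Gamma$.
\end{lemma}

\begin{proof}
It suffices to treat the quotient $Q$ of $\bZ[x_1^{\pm1},\dots,x_D^{\pm1}]$ by the elements $(x-1)^D$, with $x$ a Laurent monomial. In $Q \otimes \bQ$ put $y_i=\log x_i$. Then $(\sum k_iy_i)^D=0$ for all integers $k_i$, so $y_1 \cdots y_D=0$, and so $\prod (x_i-1)=0$. Hence some integer $C \ge 1$ kills $\prod(x_i-1)$ in $Q$. Take $e=C \cdot D!$. Then $C$ divides $\binom{e}{j}=\frac{e}{j}\binom{e-1}{j-1}$ for $1 \le j<D$, so $x_i^e-1 \in C(x_i-1)Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
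Choose $d \ge 2$ with $M$ generated in degrees $\le d$, and put $N=d+s$. Let $M'_n=M_{N+n}$, with $g \in \GL_n(\bZ)$ acting by $h(1_N \oplus g)$. Then $M'$ is a $\VIC(\bZ)$-module. A submodule $K \subset M$ is determined by $K' \subset M'$ and by $K_0,\dots,K_{N-1}$. It therefore suffices to show that $M'$ is good.

By Proposition~\ref{prop:bdd} and ($\ddagger$), $M'_n$ is spanned by elements $gm$, where $m \in M_N$ and $g$ is a product of a bounded number of root elements of $G_N$, elements of $W_N$, and elements $\col(v)$ and $\row(v)$ with $v \in R^n$. Here and below, all bounds and finite sets are independent of $n$.

By Proposition~\ref{prop:unif}, each root element of $G_N$ acts as a linear combination of root elements from a fixed finite set. Choose also a finite set $\Theta \subset R$ whose image spans $B$. Each $t_{ij}$ is conjugate to $t_{12}$, so $t_{ij}(a)$ acts as a linear combination of the $t_{ij}(\theta)$ with $\theta \in \Theta$. Hence $\col(v)$ acts as a linear combination of elements $\col(v')$ with $v' \in \Theta^n$. Such an element equals $\prod_{\theta \in \Theta} \col(v_\theta\theta)$ for suitable $v_\theta \in \{0,1\}^n$. The same holds for $\row$. Now conjugate all the factors from $G_N$ to the right and absorb them into $m$. We find that $M'_n$ is spanned by the elements
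\begin{equation} \label{eq:span}
z_1(v_1) \cdots z_r(v_r)m, \qquad v_1,\dots,v_r \in \bZ^n,
\end{equation}
where $(z_1,\dots,z_r,m)$ runs over a fixed finite list, $m \in M_N$, and each $z_i$ has the form
\[
v \mapsto \gamma\col(v\theta)\gamma^{-1} \quad \text{or} \quad v \mapsto \gamma\row(v\theta)\gamma^{-1}, \qquad \gamma \in G_N,\ \theta \in \Theta.
\]

Fix one member of the list. Let $X_i$ be the first or second standard functor according as $z_i$ involves $\col$ or $\row$, and let $X=\bigoplus X_i$. The group $\GL_n(\bZ)$ commutes with $G_N$, fixes $m$, and conjugates $z_i(v)$ according to its action on $v \in X_i$. Also, \eqref{eq:span} is compatible with the transition maps. So \eqref{eq:span} defines a map of $\VIC(\bZ)$-modules
\[
\Phi \colon \bk[X]=\bk[X_1] \otimes \cdots \otimes \bk[X_r] \to M'.
\]
Since $M'$ is the sum of the images of finitely many such maps, it suffices to show that the image of $\Phi$ is good.

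By Proposition~\ref{prop:unif} there are $\ell_0$ and $D$ with $([\theta]^{\ell_0}-1)^D=0$ in $B$ for all $\theta \in \Theta$. Every $v \in \bZ^n$ is $\GL_n(\bZ)$-equivalent to a multiple of a basis vector, so $z_i(v)$ is conjugate to a power of some $t_{12}(\theta)$. Therefore $(z_i(\ell_0v)-1)^D$ kills $M'_n$. Take $e$ from Lemma~\ref{lem:polar} and put $\ell=e\ell_0$. Then any product of $D$ operators $z_i(\ell v)-1$, with $i$ fixed and $v$ varying, kills $M'_n$. So $\Phi$ vanishes on $J_i^D$, where $J_i \subset \bk[X]$ is the ideal generated by the $[\ell v]-1$ with $v \in X_i$. The kernel $J$ of $\bk[X] \to \bk[X/\ell X]$ is $\sum J_i$, and thus $\Phi$ vanishes on $J^{rD}$. The image of $\Phi$ is good by Proposition~\ref{prop:good}.
\end{proof}

\begin{remark}
For $\VIC(\bZ)$ and $\bk=\bC$, Harman \cite{Ha} builds $M$, up to torsion, from tensor products of algebraic modules and modules of congruence type, and detects the level by the eigenvalues of an elementary matrix. The modules $P$ of \S\ref{ss:grobner} and the integer $\ell_0$ above play the corresponding roles here. A similar decomposition for functors on additive categories appears in \cite{DTV}.
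\end{remark}

\subsection{The relation with $\FI$-modules} \label{ss:FI}

In this subsection $\bk$ is a field, $R$ has no non-zero finite quotient ring, and $M$ is finitely generated and pointwise finite. Theorem~\ref{thm:main2}(a) will follow from the next result.

\begin{proposition} \label{prop:poly}
There is an integer $b$ such that, for all $n \ge 3$, all $J \subset \{2,\dots,n\}$ with $\#J>b$, and all $a_j \in R$, the operators $\prod_{j \in J}(t_{j1}(a_j)-1)$ and $\prod_{j \in J}(t_{1j}(a_j)-1)$ vanish on $M_n$.
\end{proposition}

To prove it we may extend scalars, and so assume that $\bk$ is algebraically closed. The idea of studying the Zariski closure of a root subgroup through commutators is taken from Kassabov--Sapir \cite{KS} and Rapinchuk \cite{Ra}.

\begin{lemma} \label{lem:affine}
There are a map $\tau \colon R \to \bA^r(\bk)$, with dense image and $\tau(0)=0$, and a polynomial map $\varphi \colon \bA^r \to B$, such that $\varphi(\tau(a))=[a]$ for all $a \in R$.
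\end{lemma}

\begin{proof}
Since $B$ is finite dimensional, it acts faithfully on a finite direct sum $E$ of spaces $M_n$ with $n \ge 3$. For distinct $i,j \le 3$ let $Z_{ij}$ be the Zariski closure of $t_{ij}(R)$ in $\GL(E)$, and let $I \subset R$ be the preimage of its identity component. This additive subgroup has finite index. It is independent of $(i,j)$, as the $t_{ij}$ are conjugate. Since $[t_{12}(a),t_{23}(a')]=t_{13}(aa')$, taking the commutator with $t_{12}(a)$ is a morphism of varieties $Z_{23} \to Z_{13}$. It preserves the identity, and hence maps one identity component into the other. Thus $aI \subset I$, and similarly $Ia \subset I$. So $I$ is an ideal of finite index, whence $I=R$ and $Z_{12}$ is connected.

By Lemma~\ref{lem:qu}, the characteristic polynomial takes finitely many values on $t_{12}(R)$, hence on $Z_{12}$. It is therefore constant, and $Z_{12}$ is unipotent. A connected unipotent group over an algebraically closed field is isomorphic to an affine space as a variety \cite[\S 14.2]{Sp}. Identify $Z_{12}$ with $\bA^r$, with the identity at the origin. Since $B$ is closed in $\End(E)$ it contains $Z_{12}$. Take $\tau=t_{12}$ and let $\varphi$ be the inclusion.
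\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
We treat the $t_{j1}$; the argument for the $t_{1j}$ is the same. Let $D$ bound the degree of $\varphi$, and put $b=D(D+1)^r$. If $\rho \colon R \to G_n$ is conjugate to $t_{12}$, there is a unique polynomial map $\hat\rho \colon \bA^r \to \End(M_n)$ with $\hat\rho(\tau(a))=\rho(a)$, and it has degree $\le D$. For non-empty $J' \subset J$, the homomorphism $a \mapsto \prod_{j \in J'}t_{j1}(a)$ is conjugate to $t_{12}$ under $\GL_n(\bZ)$. By density, the values of the $\hat t_{j1}$ commute, and
\begin{equation} \label{eq:diag}
z \mapsto \prod_{j \in J'}\hat t_{j1}(z) \quad \text{has degree} \le D.
\end{equation}

Let $\delta$ be the total degree of $F=\prod_{j \in J}\hat t_{j1}(z_j)$, a polynomial map on $(\bA^r)^J$; we may assume $M_n \ne 0$, so that $F \ne 0$. Fix $\Xi \subset \bk$ of cardinality $D+1$. The top homogeneous part of $F$ has degree $\le D$ in each coordinate, so it is non-zero at some point $(\zeta_j)$ with all $\zeta_j \in \Xi^r$. Then $F((x\zeta_j)_j)$ has degree exactly $\delta$ in the scalar $x$. Grouping the indices $j$ by the value of $\zeta_j$ and using \eqref{eq:diag} expresses it as a product of at most $(D+1)^r$ polynomials of degree $\le D$. Thus $\delta \le b$.

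Since $\hat t_{j1}(0)=1$, the product $\prod_{j \in J}(\hat t_{j1}(z_j)-1)$ is the sum of those terms of $F$ that involve every $z_j$. There are no such terms if $\#J>b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(a)]
Choose $d \ge 2$ with $M$ generated in degrees $\le d$, and take $N$ and $c$ from Proposition~\ref{prop:bdd}. Write each factor of $\col(v)$ as $1+(t_{N+j,1}(v_j)-1)$ and expand. By Proposition~\ref{prop:poly}, $\col(v)$ acts as a linear combination of elements $\col(v')$ where $v'$ has at most $b$ non-zero entries. The same holds for $\row(v)$. By ($\ddagger$), for $n \ge N$ the space $M_n$ is spanned by elements $gm$, where $m \in M_N$ and $g$ involves only the indices $1,\dots,N$ and $k \le bc$ others. A permutation $\pi$ fixing $1,\dots,N$ conjugates $g$ into $G_{N+k}$, and then $\pi gm=(\pi g\pi^{-1})m$ comes from $M_{N+k}$. So the finite dimensional spaces $M_0,\dots,M_{N+bc}$ generate $M$ as an $\FI$-module.
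\end{proof}

\begin{remark} \label{rmk:sharp}
Suppose instead that $R/I$ is finite and non-zero. The submodule of $n \mapsto \bk[V_n/V_nI]$ generated by $[e_1]$ is pointwise finite, and has dimension at least $(\#R/I)^{n-1}$ in degree $n \ge 1$. It is therefore not a finitely generated $\FI$-module.
\end{remark}

\subsection{The section functor} \label{ss:section}

Call a representation locally finite if it is a union of subrepresentations that are finitely generated over $\bk$. Let $\cA$ be the category of $\cC$-modules $M$ with each $M_n$ locally finite. It is closed under subquotients and direct sums, and is a Grothendieck category. Since $G_n$ is transitive on the morphisms $V_d \to V_n$, the finitely generated objects of $\cA$ are exactly the finitely generated pointwise finite modules. Theorem~\ref{thm:main}(a) thus says that $\cA$ is locally noetherian.

Let $H_n=\bigcup_m H_{m,n}$. Let $\Rep(G)$ be the category of representations of $G_\infty$ that are locally finite for each $G_n$, and in which each vector is fixed by some $H_n$. We have functors
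\[
T \colon \cA \to \Rep(G), \quad T(M)=\varinjlim M_n, \qquad S \colon \Rep(G) \to \cA, \quad S(U)_n=U^{H_n}.
\]
The functor $T$ is exact, $S$ is right adjoint to it, and $TS(U)=U$. By \cite[III.2]{Ga}, $T$ induces an equivalence $\cA/\cA_{\tors} \cong \Rep(G)$, where $\cA_{\tors}$ consists of the {\bf torsion} modules, those killed by $T$. Every finitely generated object of $\Rep(G)$ has the form $T(M)$ with $M$ finitely generated.

Now assume the hypotheses of Theorem~\ref{thm:main2}. Define the shift by $(\Sigma M)_n=M_{n+1}$, with $G_n$ acting as $H_{n+1,1}$. It is an exact endofunctor of $\cA$. There is a natural map $M \to \Sigma M$, whose cokernel we denote by $\Delta M$. These constructions restrict to the usual ones on $\FI$-modules. Recall that an $\FI$-module is {\bf semi-induced} if it has a finite filtration whose quotients are freely generated by representations of symmetric groups. We use the following facts about a finitely generated $\FI$-module $M$ over a field.
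\begin{enumerate}
\item[(F1)] $M$ is noetherian, $\Sigma M$ is finitely generated, and $\dim M_n$ agrees with a polynomial $p_M(n)$ for $n \gg 0$ \cite{CEFN}. Hence the cokernel of $M \to \Sigma^aM$ has polynomial $p_M(n+a)-p_M(n)$.
\item[(F2)] $\Sigma^aM$ is semi-induced for $a \gg 0$ \cite{Na}. If $M$ is semi-induced then it is torsion-free, $\Delta M$ is semi-induced, and $\dim M_n=p_M(n)$ for all $n \ge 0$ (see \cite[\S 2]{CMNR}).
\item[(F3)] $M$ has finite length modulo torsion. This is the statement that the category of $\FI$-modules over a field has Krull dimension $1$ \cite{Dj}.
\end{enumerate}

The $\Ext$ argument in the next lemma follows \cite[\S 1]{Dj}.

\begin{lemma} \label{lem:acyclic}
Suppose that $M \in \cA$ is finitely generated and semi-induced as an $\FI$-module. Then $M=ST(M)$ and $\rR^iS(T(M))=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $Q \in \cA$ be concentrated in one degree. We show that $\Ext^i_\cA(Q,M)=0$ for all $i$, by induction on $\deg p_M$, starting from $M=0$. The sequence $0 \to M \to \Sigma M \to \Delta M \to 0$ is exact, so by induction $\Ext^i(Q,M) \to \Ext^i(Q,\Sigma M)$ is injective. By naturality this map equals the composite
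\[
\Ext^i(Q,M) \to \Ext^i(\Sigma Q,\Sigma M) \to \Ext^i(Q,\Sigma M),
\]
which vanishes because $Q \to \Sigma Q$ is zero. Thus $\Ext^i(Q,M)=0$.

A module with non-zero torsion contains a non-zero submodule concentrated in one degree. So any module with the above vanishing property is torsion-free, as is its injective envelope, and the quotient of the envelope by the module has the property again. Hence $M$ has a resolution $I^\bullet$ by torsion-free injectives. For such an injective $I$, the object $T(I)$ is injective and $ST(I)=I$ \cite[III.3]{Ga}. Thus $I^\bullet$ computes $\rR S(T(M))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(b,c,d)]
A strict chain of subrepresentations of $T(M)$ pulls back to a chain of submodules of $M$ whose successive quotients are not torsion. Its length is bounded by part (a) and (F3). This proves (b).

Put $M^0=M$. Given $M^i$, choose $a$ so that $C^i=\Sigma^aM^i$ is semi-induced, and let $M^{i+1}$ be the cokernel of $M^i \to C^i$. These are objects of $\cA$, and are finitely generated as $\FI$-modules. The degree of $p_{M^i}$ drops at each step until $M^i$ is torsion, at which point $C^i=0$. We obtain a finite complex $C^\bullet$. Each map $M^i \to C^i$ has torsion kernel, so $T(C^\bullet)$ is a resolution of $T(M)$. By Lemma~\ref{lem:acyclic},
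\[
\rR^iS(T(M))=\mathrm{H}^i(C^\bullet).
\]
These modules are finitely generated and pointwise finite, and vanish for $i \gg 0$. For $i>0$ they are torsion, and so have finite length. This proves (c). For (d), take $p=\sum_i(-1)^ip_{C^i}$ and use (F2). We have $p=p_M$ since $p_{C^i}=p_{M^i}+p_{M^{i+1}}$.
\end{proof}

\begin{remark} \label{rmk:sub}
The same proof works with $\cA$ replaced by any full subcategory that is closed under subquotients, direct sums and $\Sigma$, and $\Rep(G)$ by the quotient of that subcategory by torsion. The algebraic modules of \cite{SS2} form such a subcategory. For finitely generated algebraic modules, our $\rR^iS$ therefore agrees with the one considered there.
\end{remark}

\section{Other cases} \label{s:other}

\subsection{Odd orthogonal groups} \label{ss:odd}

Let $F$ be an algebraically closed field of characteristic $\ne 2$, and let $\cC_\bO$ be the category of all non-degenerate finite dimensional quadratic spaces over $F$ and isometric embeddings. For $F=\bC$ this is the category of \cite[\S 2]{SS2}. We put $M_n=M(F^n)$, where $F^n$ has an orthonormal basis, and let $\FI$ act through these bases.

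\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:main2} hold for finitely generated pointwise finite $\cC_\bO$-modules, with $G_n=\bO_n(F)$.
\end{theorem}

\begin{proof}
Let $\cC$ be the category of the hyperbolic spaces $V_n$. For $U=0$ and $U=F^1$ define a pointwise finite $\cC$-module by $M^U_n=M(U \perp V_n)$. Suppose that $M$ is generated by its values on spaces of dimension $\le d$, and let $n \ge d$. The image of such a space in $U \perp V_n$ projects to a subspace of $V_n$ of dimension $\le d$. This subspace embeds isometrically in $V_d$, so by Witt's theorem an isometry of $V_n$ carries it into $V_d$. Thus $M^U$ is generated in degrees $\le d$.

Every object of $\cC_\bO$ is isomorphic to exactly one of the spaces $U \perp V_n$. So Theorem~\ref{thm:main} for the two modules $M^U$ gives the same statements for $M$. Fix an isometry $V_1 \cong F^2$. The $\FI$-morphisms acting on $M^U$ then become $\FI$-morphisms acting on $M$, so Theorem~\ref{thm:main2}(a) for the $M^U$ gives it for $M$. The deduction of (b), (c) and (d) in \S\ref{ss:section} needs no change.
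\end{proof}

\begin{remark}
Pointwise algebraic $\cC_\bO$-modules lie in $\cA$, so the finitely generated ones are pointwise finite. This conflicts with the example in \cite[\S 2.8]{SS2}. The transition maps in that example are not well defined: the image of the generator would have non-zero components in infinitely many irreducible representations of $\bO_n$.
\end{remark}

\subsection{Rings of infinite stable rank} \label{ss:counter}

We show that (SR) cannot be omitted from Theorem~\ref{thm:main}. Let $R$ be the product, over even $n \ge 2$, of the rings of continuous complex valued functions on the sphere $S^{2n}$, and take $G_n=\GL_n(R)$. For even $n \ge 2$, passing to homotopy classes and then to the last column gives a homomorphism
\[
\chi_n \colon G_n \to \pi_{2n}(\mathrm{U}_n) \to \pi_{2n}(S^{2n-1})=\bZ/2.
\]
It is surjective, because $\pi_{2n-1}(\mathrm{U}_{n-1})=0$ for $n$ even \cite{Ke}. It is trivial on $G_{n-1}$, and hence on $H_{n,d}$ for $d \ge 1$. For odd $n$ let $\chi_n$ be trivial.

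Let $\bk$ be a field. Put $M_0=0$ and $M_n=\bk[\chi_n(G_n)]$ for $n \ge 1$, and let $M_n \to M_{n+1}$ send every group element to the identity element. Then $M$ is a $\VIC(R)$-module generated by $M_1$, and $\dim M_n \le 2$. The augmentation ideals form a submodule with zero transition maps that is non-zero in infinitely many degrees. It is not finitely generated.

\end{document}
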